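\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\frakn{{\mathfrak{n}}}
\def\WW{{\mathcal{W}}}

\begin{document}
\title{A short proof of the potential Watkins conjecture for semi-stable elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watkins' conjecture predicts that the modular degree of an elliptic curve of Mordell-Weil rank $r$ is divisible by $2^r$. Caro proved the analogous statement for modular semi-stable elliptic curves over $\F_q(T)$, in characteristic $p>3$, once the constant field is enlarged so as to split the conductor. We give a shorter proof, valid in every characteristic. It consists in writing down a rational function on the Drinfeld modular curve which is fixed by all Atkin-Lehner involutions and whose degree is eight times the modular degree.
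\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve $\mathcal{E}$ over $\Q$ of conductor $N$ is covered by the modular curve $X_0(N)$, and the least degree of such a covering over $\Q$ is its modular degree $m_{\mathcal{E}}$. Watkins \cite[Conjecture 4.1]{Watkins} predicted that $\rk_\Z\mathcal{E}(\Q)$ never exceeds the $2$-adic valuation $\nu_2(m_{\mathcal{E}})$.

The same question can be asked in positive characteristic. Fix a finite field $k$, put $A=k[T]$ and $K=k(T)$, and call $\infty$ the pole of $T$. An elliptic curve $E$ over $K$ is \emph{modular} if its reduction at $\infty$ is split multiplicative. Its $j$-invariant then has a pole, so $E$ is non-isotrivial, and its conductor has the form $\frakn\infty$ for an ideal $\frakn$ of $A$. Such a curve has \emph{modular parametrizations}, that is, non-constant $K$-morphisms $X_0(\frakn)\to E$ from the Drinfeld modular curve of level $\frakn$. We write $m_E$ for the least of their degrees. Watkins' conjecture for $E$ is the inequality $\rk_\Z E(K)\leq\nu_2(m_E)$.

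We give a short proof of the following theorem, which is due to Caro \cite[Theorem 1.1]{Caro} when the characteristic is greater than $3$.

\begin{theorem}\label{main}
Let $k$ be any finite field, and let $E$ be a semi-stable modular elliptic curve over $k(T)$ of conductor $(n)\infty$. Suppose that $n$ splits into linear factors over a finite extension $k'$ of $k$, and let $E'$ be the base change of $E$ to $K'=k'(T)$. Then
\[
\rk_\Z E'(K')\leq \deg(n)-3\leq \nu_2(m_{E'}).
\]
In particular, $E'$ satisfies Watkins' conjecture.
\end{theorem}

The first inequality is Tate's bound, and the plan of obtaining the second from the Atkin-Lehner involutions is Caro's. Over $\Q$, Calegari and Emerton \cite[Section 2]{CE} had let these involutions act on an optimal elliptic curve and shown that they act through a group of order at most $8$. Dummigan and Krishnamoorthy \cite[Proposition 2.1]{DK} obtained a divisor of the modular degree as the order of the kernel of a homomorphism from the stabilizer of the newform to the $2$-torsion. Caro adapts the latter argument. He studies the involutions on Drinfeld newforms, transfers the result to the Jacobian through $\ell$-adic cohomology, constructs the homomorphism, and factors the parametrization through the Jacobian of a quotient curve.

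All of these arguments look for a large subgroup that fixes the parametrization $\phi$. We keep the whole group and change the map instead. If $x$ is a Weierstrass coordinate on $E$, then either
\[
x\circ(\phi-\phi\circ v)\quad\text{for a suitable involution $v$,}\qquad\text{or}\qquad x\circ(2\phi),
\]
is a function of degree $8m_E$ fixed by every involution. This takes one line to check in each case, and it shows that the order of the group divides $8m_E$. No subgroup or quotient curve is constructed, and there is no computation with Hecke operators, cohomology or Jacobians.

Apart from basic facts on elliptic curves, we quote three results: the existence of the Atkin-Lehner group, Tate's bound, and modularity with multiplicity one. All three are also used in \cite{Caro}. The results of that paper on quadratic twists rest on a different method and are not considered here.

\section{Preliminaries}
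This section states the three quoted results. None of them restricts the characteristic. The degree of a non-constant map of curves is the full degree of the extension of function fields, whether or not it is separable.

\subsection{Drinfeld Modular Curves}
Let $\frakn$ be a non-zero ideal of $A$, and let $\omega_K(\frakn)$ be the number of its distinct prime factors. The curve $X_0(\frakn)$ is the smooth compactification of the coarse moduli space of Drinfeld $A$-modules of rank $2$ with a cyclic $\frakn$-isogeny. It is defined over $K$ and geometrically irreducible.

Each divisor $\mathfrak{m}$ of $\frakn$ that is coprime to $\frakn/\mathfrak{m}$ defines an Atkin-Lehner involution of $X_0(\frakn)$, with $\mathfrak{m}=(1)$ giving the identity. These automorphisms are defined over $K$ and form a subgroup
\begin{equation}\label{AL}
\WW(\frakn)\subseteq\Aut_K(X_0(\frakn)),\qquad \WW(\frakn)\cong(\Z/2\Z)^{\omega_K(\frakn)};
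\end{equation}
see \cite{Sch97} and \cite[Section 1]{Sch98}.

\subsection{Elliptic Curves}
Let $E$ be a modular elliptic curve over $K$ of conductor $\frakn\infty$.

\subsubsection{An Upper Bound for the Rank}
The rank of a non-constant elliptic curve over $k(T)$ is at most the degree of its conductor minus $4$. This is Tate's bound \cite{Tate}; see \cite[Lecture 4, Corollary 2.2.2]{Ulmer}. Since $\infty$ has degree $1$, it reads
\begin{equation}\label{tate}
\rk_\Z E(K)\leq\deg(\frakn)-3.
\end{equation}

\subsubsection{Modular Degree}
We use the modularity theorem of Deligne and Drinfeld in the form given by Gekeler and Reversat \cite[Section 8, in particular 8.4]{GR}; see also \cite[Section 1]{Sch11}.

\begin{theorem}[Modularity Theorem]\label{modularity}
There are an elliptic curve $E_0$ over $K$, which is $K$-isogenous to $E$, and a non-constant $K$-morphism $\phi_0\colon X_0(\frakn)\to E_0$, such that every $K$-morphism $X_0(\frakn)\to E$ is the composite of $\phi_0$ with a $K$-morphism of curves $E_0\to E$.
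\end{theorem}

The curve $E_0$ is the strong Weil curve, and its universal property is the geometric form of multiplicity one. We only need the following standard consequence.

\begin{lemma}\label{unique}
If $\phi$ and $\phi'$ are modular parametrizations of $E$ of the same degree, then $\phi'=\pm\phi+c$ for some $c\in E(K)$.
\end{lemma}
\begin{proof}
Up to translation by points of $E(K)$, we have $\phi=\lambda\circ\phi_0$ and $\phi'=\lambda'\circ\phi_0$ for two isogenies $\lambda,\lambda'\in\Hom_K(E_0,E)$ of the same degree. As $E$ is non-isotrivial, $\End(E)=\Z$, so $\Hom_K(E_0,E)$ is infinite cyclic. Multiplying an isogeny by an integer $a$ multiplies its degree by $a^2$, hence $\lambda'=\pm\lambda$.
\end{proof}

\section{Watkins' Conjecture for Semi-stable Elliptic Curves}
We now construct the invariant function. This step does not require semi-stability.

\begin{proposition}\label{divisibility}
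If $E$ is a modular elliptic curve over $K$ of conductor $\frakn\infty$, then $2^{\omega_K(\frakn)}$ divides $8m_E$.
\end{proposition}
\begin{proof}
Write $X=X_0(\frakn)$ and $\WW=\WW(\frakn)$, and let $\phi\colon X\to E$ be a modular parametrization of degree $m_E$. For $w\in\WW$ the map $\phi\circ w$ also has degree $m_E$, so Lemma \ref{unique} gives
\[
\phi\circ w=\varepsilon_w\phi+c_w,\qquad \varepsilon_w\in\{\pm1\},\quad c_w\in E(K).
\]

If $\varepsilon_v=-1$ for some $v\in\WW$, put $\psi=\phi-\phi\circ v=2\phi-c_v$. Every $w\in\WW$ commutes with $v$, so the constants cancel:
\[
\psi\circ w=\phi\circ w-(\phi\circ w)\circ v=(\varepsilon_w\phi+c_w)-(\varepsilon_w\,\phi\circ v+c_w)=\varepsilon_w\psi.
\]
If all the signs are $+1$, put $\psi=2\phi$. From $\phi=\phi\circ w\circ w=\phi+2c_w$ we get $2c_w=0$, and so $\psi\circ w=\psi$.

In both cases $\psi\circ w=\pm\psi$ for all $w\in\WW$, and $\psi$ has degree $4m_E$ because it is a translate of $2\phi$. The coordinate $x$ of a Weierstrass equation for $E$ has degree $2$ and satisfies $x(-P)=x(P)$. Therefore $h=x\circ\psi\in K(X)$ has degree $8m_E$ and is fixed by $\WW$, that is,
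\[
K(h)\subseteq K(X)^{\WW}\subseteq K(X),\qquad [K(X):K(h)]=8m_E.
\]
By Galois theory and \eqref{AL}, we have $[K(X):K(X)^{\WW}]=\#\WW=2^{\omega_K(\frakn)}$, so this number divides $8m_E$.
\end{proof}

It remains to compare this with Tate's bound.

\begin{proof}[Proof of Theorem \ref{main}]
Good, multiplicative and split multiplicative reduction persist under base change, so $E'$ is modular of conductor $(n)\infty$. The polynomial $n$ is square-free because $E$ is semi-stable. Since $k$ is perfect, its roots are distinct, and thus $\omega_{K'}((n))=\deg(n)$. Applying \eqref{tate} and Proposition \ref{divisibility} with $k'$ in place of $k$, we find
\[
\rk_\Z E'(K')\leq\deg(n)-3=\omega_{K'}((n))-3\leq\nu_2(m_{E'}).\qedhere
\]
\end{proof}

\begin{remark}
The same construction recovers the finer estimate \cite[Proposition 3.2]{Caro}, which is applied there to Ulmer's curves but is not needed for Theorem \ref{main}. One replaces multiplication by $2$ with the quotient map $\lambda\colon E\to E/H$, where $H=E(K)[2]$. As above, $c_w\in H$ whenever $\varepsilon_w=1$. If all the signs are $+1$, then $\lambda\circ\phi$ is itself invariant, so $2^{\omega_K(\frakn)}$ divides $\#H\cdot m_E$.

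Otherwise, choose $v$ with $\varepsilon_v=-1$ and $Q\in E(\overline{K})$ with $2Q=c_v$. When $\varepsilon_w=-1$ we have $\varepsilon_{vw}=1$, and hence $c_v-c_w=c_{vw}\in H$. It follows that $\psi=\lambda\circ(\phi-Q)$ satisfies $\psi\circ w=\varepsilon_w\psi$ for every $w$. Composing with a Weierstrass $x$-coordinate of $E/H$ and working over $\overline{K}$, we conclude that $2^{\omega_K(\frakn)}$ divides $2\cdot\#H\cdot m_E$.

Over $\Q$, the device of killing the constants $c_w$ by an isogeny when all the signs are $+1$ also appears in \cite[Section 4]{AHS}.
\end{remark}

\end{document}
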